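\documentclass[reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{Assumption}{Assumption}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Collapse of magic parameters in twisted trilayer graphene]
{Resonances and the collapse of magic parameters\\ in chiral twisted trilayer graphene}
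\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the magic parameters of chiral twisted trilayer graphene are
discontinuous, as a set, at every commensurable ratio of the twisting angles.
Previously this was known only for a trace. Every interval of ratios contains
flat bands at arbitrarily weak real tunnelling, and every twisted bilayer is a
limit of magic trilayers. Near a dense set of rational ratios we find the exact
asymptotics: after an explicit rescaling, the small magic parameters converge to
the magic parameters of twisted bilayer graphene. The effective coupling is shown
to be non-zero by a $3$-adic congruence.
\end{abstract}
\maketitle

\section{Introduction}

Twisted trilayer graphene (TTG) consists of three graphene sheets, each rotated
by a small angle against the one below. The two angles $\zeta_1,\zeta_2$ produce
two moir\'e patterns, which have a common period exactly when $r=\zeta_2/\zeta_1$
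is rational. The flat bands of TTG therefore depend on the arithmetic of $r$.
This has no counterpart in twisted bilayer graphene (TBG).

The continuum model of TBG is due to Bistritzer and MacDonald \cite{BM}, and its
chiral limit has exactly flat bands at magic angles \cite{TKV}. These angles were
characterised spectrally in \cite{BEWZ}, and the first real one was shown to
exist in \cite{WL,BHZ}; see \cite{Zw} for a survey. Commensurable trilayers were
studied in \cite{MRB}. Popov and Tarnopolsky \cite{PT} classified their flat bands
in the chiral limit and computed magic angles for ratios of height at most $20$.
The mathematical theory was developed by Becker, Humbert, Wittsten and Yang
\cite{BHWY}.

We use the model of \cite{BHWY} with the Bistritzer--MacDonald potential
\[
U(z)=\sum_{j=0}^2\omega^je^{\frac12(z\bar\omega^j-\bar z\omega^j)},
\qquad \omega=e^{2\pi i/3}.
\]
After scaling $\zeta_1$ to $1$, the chiral Hamiltonian is
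\begin{equation}\label{eq:D}
H=\begin{pmatrix}0&\mathcal D^*\\ \mathcal D&0\end{pmatrix},\qquad
\mathcal D(\beta,r)=\begin{pmatrix}
2D_{\bar z}&\beta_1U(z)&0\\
\beta_1U(-z)&2D_{\bar z}&\beta_2U(rz)\\
0&\beta_2U(-rz)&2D_{\bar z}\end{pmatrix},
\end{equation}
where $\beta=(\beta_1,\beta_2)\in\CC^2$ are the hopping amplitudes. For
$r\in\QQ\setminus\{0\}$, we call $\beta$ \emph{magic} if $H$ has a flat band at
zero energy, and we write $\mathcal B(r)\subset\CC^2$ for the closed set of magic
parameters. For a fixed hopping ratio $t$ we put
\[
\mathcal B_t(r):=\{s\in\CC:(s,ts)\in\mathcal B(r)\}.
\]
This is a discrete set which does not contain $0$. For $t=0$ it is the set
$\mathcal A$ of magic parameters of TBG.

The main result of \cite[Theorem 4]{BHWY} is that every rational ratio is the
limit of a sequence $r_j$ along which the trace
$\sum_{s\in\mathcal B_t(r_j)}s^{-4}$, counted with multiplicity, tends to
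infinity. By \cite[\S5]{BHWY}, this trace is the squared denominator of $r$ times
a function that is continuous for $r\neq0,\pm1$. The divergence thus reflects the
growth of the unit cell. It also occurs for $t=0$, when the set of magic
parameters does not depend on $r$ at all. We know of no earlier result that
decides whether the magic parameters themselves are discontinuous. Our first
theorem shows that they are, at every ratio, and already for real parameters.

\begin{theo}[Discontinuity of the magic set]\label{t:main}
Let $r\in\RR\setminus\{0\}$.
\begin{enumerate}
\item For every $t\in\CC\setminus\{0\}$ there are rationals $r_j\to r$ and
$s_j\in\mathcal B_t(r_j)$ with $s_j\to0$. If $t$ is real, the $s_j$ can be taken
positive.
\item For every $\beta\in\CC^2$ with $\beta_1\beta_2=0$ there are rationals
$r_j\to r$ and $\beta^{(j)}\in\mathcal B(r_j)$ with $\beta^{(j)}\to\beta$. If
$\beta$ is real, the $\beta^{(j)}$ can be taken real.
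\end{enumerate}
In particular, $r\mapsto\mathcal B(r)$ and $r\mapsto\mathcal B_t(r)$, $t\ne0$,
fail to be upper semicontinuous at every point of $\QQ\setminus\{0\}$. The same
holds for $\mathcal B(r)\cap\RR^2$ and, for real $t\neq0$, for
$\mathcal B_t(r)\cap\RR$.
\end{theo}

The hypothesis $t\neq0$ is necessary. Part (2) says that any bilayer, after an
arbitrarily small change of its angle, acquires an exactly flat band when it is
coupled arbitrarily weakly to a suitable third layer. The angle of that layer can
be confined to any given interval.

The new magic parameters come from ratios at which the Dirac points of two layers
coincide in the moir\'e Brillouin zone. The ratios we use belong to Case I of
\cite{BHWY}.

\begin{Assumption}[Resonant ratio]\label{a:res}
We assume that $r_0=q/p$ with $p>0$ and $q$ coprime, $p\equiv0\bmod3$ and
$|q|\equiv1\bmod3$. We then set
\[
m_1:=\tfrac13(4|q|-1),\qquad m_2:=\tfrac43p,\qquad m:=m_1+m_2.
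\]
\end{Assumption}

For $r$ close to $r_0$, the two coinciding Dirac cones are coupled at order
$\beta_1^{m_1}\beta_2^{m_2}$ by a slowly varying potential. This potential turns
out to be $U$ again, so a copy of TBG appears on a larger scale. To state the
result, let $\mult$ and $\mu$ be the multiplicities of magic parameters of TTG and
TBG, defined in \S\ref{ss:char}. Let $\alpha_*\approx0.586$ be the first magic
parameter of TBG.

\begin{theo}[Scaling limit at a resonance]\label{t:limit}
Let $r_0$ satisfy Assumption \ref{a:res}. There are an open set $\Omega\ni0$ with
countable complement in $\CC$ and a holomorphic function $c$ on $\Omega$, real on
$\Omega\cap\RR$, with the following property. Consider one of the families
\begin{align*}
&\textup{(a)}\quad\beta(s)=(s,ts),\quad t\in\CC,&&M:=m,&&a:=c(0)\,t^{m_2},\\
&\textup{(b)}\quad\beta(s)=(\beta_1,s),\quad\beta_1\in\Omega,&&M:=m_2,
&&a:=c(\beta_1)\,\beta_1^{m_1},
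\end{align*}
and assume that $a\neq0$. For a rational $r\neq r_0$ with denominator $b$, put
$h:=|q-pr|$ and $n:=bh\in\mathbb N$. Then, as $r\to r_0$ through arbitrary
rationals,
\begin{equation}\label{eq:limit}
\frac1{n^2}\sum_{\beta(s)\in\mathcal B(r)}\mult(s)\,\delta_{s/h^{1/M}}
\ \longrightarrow\ \sum_{a\tau^M\in\mathcal A}\mu(a\tau^M)\,\delta_\tau
\end{equation}
when tested against continuous functions of compact support.

Suppose that $r\to r_0$ with $n=1$. Then the two sides eventually give the same
mass to any disc whose boundary avoids the support of the right-hand side. In
particular,
\begin{equation}\label{eq:first}
\min\{|s|:\beta(s)\in\mathcal B(r)\}=(1+o(1))\,(\alpha_*h/|a|)^{1/M}.
\end{equation}
If in addition $t$, respectively $\beta_1$, is real, then there is a positive $s$
with $\beta(s)\in\mathcal B(r)$ and the same asymptotics.
\end{theo}

The number $c(0)$ is a sum over exponentially many lattice paths, with terms of
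varying phase, so it is not obvious that it is non-zero. We prove this for a dense
set of resonances.

\begin{theo}[Non-vanishing of the coupling]\label{t:adic}
Let $p=3^K$ with $K\ge2$, and let $|q|\equiv1\bmod9$. Put $N_1=(|q|-1)/3$ and
$N_2=p/3$. Then $c(0)\in\QQ$ and
\[
3^{N_1+N_2}\,(N_1!\,N_2!)^2\,(q/p)^{4N_2}\,c(0)\equiv1\pmod3
\]
in the ring of rationals with denominator prime to $3$. In particular,
$c(0)\neq0$.
\end{theo}

Combining the last two theorems also gives the following.

\begin{corr}\label{c:dense}
Let $t\in\CC\setminus\{0\}$.
\begin{enumerate}
\item Let $I$ be an open interval and $\delta>0$. Every sufficiently small
$s\in\CC\setminus\{0\}$ lies within distance $\delta|s|$ of an element of
$\bigcup_{r\in I\cap\QQ}\mathcal B_t(r)$. If $s$ and $t$ are real, that element
can be taken real.
\item For $r$ in a dense $G_\delta$ subset of $\RR$ we have
$\dist(0,\mathcal B_t(r_j))\to0$ along every sequence of rationals $r_j\to r$.
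\end{enumerate}
\end{corr}

One may ask whether $\bigcup_{r\in I\cap\QQ}\mathcal B(r)$ is dense in all of
$\CC^2$ for every interval $I$. We do not prove this. Our estimates are not
uniform in $r_0$, and Theorem \ref{t:adic} gives no useful lower bound on
$|c(0)|$. For fixed $t$, the only point at which we locate the discontinuity is
$s=0$.

Several ingredients have precedents. Effective Hamiltonians on the supermoir\'e
scale are common in the physics of TTG, see for instance \cite{MGM}. High-order
resonances between Dirac points in quasi-periodic models were studied
perturbatively and numerically in \cite{Fu}. Our normal form is the classical
averaging procedure at a resonance, as in \cite{MP}, and the use of divided powers
is standard in the theory of $p$-adic differential equations \cite{DGS}.

\smallsection{Notation}
We write $\Lambda=\ZZ[\omega]$ and $\lambda=1-\omega^2$, so that
$\lambda\bar\lambda=\lambda+\bar\lambda=3$. The letter $u$ always denotes a cube
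root of unity. Note that $u\equiv1\bmod\lambda$. We put
$e_\kappa(z)=e^{\frac12(z\bar\kappa-\bar z\kappa)}$, so that
\[
2D_{\bar z}e_\kappa=i\kappa e_\kappa,\qquad U=\sum_uu\,e_u .
\]
The standard basis of $\CC^3$ is $\mathbf e_1,\mathbf e_2,\mathbf e_3$, the matrix
units are $E_{\ell\ell'}$, and $\Sigma=\diag(1,-1,1)$. The Hilbert space with
orthonormal basis $e_\kappa\mathbf e_\ell$, $\kappa\in n^{-1}\Lambda$, is denoted
by $\mathcal H_n$.

\smallsection{Outline of article}
\begin{itemize}
\item In Section \ref{s:prelim}, we recall the spectral characterisation of magic
parameters and collect the facts about TBG that we need.
\item In Section \ref{s:normal}, we conjugate $\mathcal D$ to a bilayer operator
near a resonant ratio.
\item In Section \ref{s:adic}, we prove Theorem \ref{t:adic}.
\item In Section \ref{s:stab}, we show that bilayer magic parameters persist under
perturbations of arbitrarily long period, and prove Theorem \ref{t:limit}.
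\item In Section \ref{s:disc}, we deduce Theorem \ref{t:main} and Corollary
\ref{c:dense}.
\end{itemize}

\section{Magic parameters and the bilayer operator}\label{s:prelim}

\subsection{Spectral characterisation}\label{ss:char}
Let $r\ne0$ be rational with denominator $b$. By \cite[\S3.2]{BHWY}, the spectrum
of $\mathcal D(\beta,r)$ on $\mathcal H_b$ is $\CC$ if $\beta$ is magic, and is
contained in $(\sqrt3\,b)^{-1}\Lambda$ otherwise. Hence
\begin{equation}\label{eq:char}
\beta\in\mathcal B(r)\iff\mathcal D(\beta,r)+\tfrac i{2b}
\text{ is not invertible on }\mathcal H_b .
\end{equation}
For a holomorphic curve $\beta(s)$ with $\beta(0)\notin\mathcal B(r)$, we let
$\mult(s)$ be the multiplicity of $s$ for the Fredholm family
$\mathcal D(\beta(s),r)+\frac i{2b}$. This is the order of vanishing of the
determinant of any finite-dimensional Schur complement. It is unchanged by
holomorphic conjugation and obeys Rouch\'e's theorem \cite[Appendix C]{DZ}.

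The antilinear involution $\mathscr Jf(z)=\Sigma\overline{f(\bar z)}$ satisfies
\begin{equation}\label{eq:mirror}
\mathscr J(\mathcal D(\beta,r)+k)\mathscr J=-(\mathcal D(\bar\beta,r)+k),
\qquad k\in i\RR .
\end{equation}
So if $\overline{\beta(s)}=\beta(\bar s)$, then $\mult(\bar s)=\mult(s)$.

We write the bilayer operator, together with a free third layer, as
\[
D(\alpha):=2D_{\bar z}+\alpha\mathbf V(z),\qquad
\mathbf V(z):=U(z)E_{12}+U(-z)E_{21}.
\]
By \cite[Theorem 2]{BEWZ}, the set $\mathcal A=-\mathcal A$ is discrete. The
spectrum of $D(\alpha)$ on $\mathcal H_1$ is $\CC$ for $\alpha\in\mathcal A$, and
is contained in $3^{-1/2}\Lambda$ otherwise.

The space $\mathcal H_1$ is the sum of four invariant subspaces. One is the third
layer. The other three are the \emph{sectors}, indexed by $j\in\ZZ/3$, in which
the frequencies of the first and second components are congruent to $j+1$ and $j$
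modulo $\lambda$. The sectors are unitarily equivalent up to a shift of the
spectral parameter.

\begin{lemm}\label{l:res}
For $\alpha\notin\mathcal A$ we have $\Spec_{\mathcal H_1}D(\alpha)=i\Lambda$, and
all eigenvalues are semisimple. Locally uniformly in $\alpha\notin\mathcal A$,
\[
\|(D(\alpha)+k)^{-1}\|\le C/\dist(k,i\Lambda).
\]
\end{lemm}
\begin{proof}
The spectrum stays in a fixed discrete set, so the Riesz projections are
holomorphic on the connected set $\CC\setminus\mathcal A$. In each of the four
invariant subspaces they therefore have the same rank as at $\alpha=0$. That rank
is at most one on $i\Lambda$, and zero elsewhere. Thus the resolvent has only
simple poles. Conjugation by $e_\kappa$, $\kappa\in\Lambda$, shows that its norm
is $i\Lambda$-periodic in $k$.
\end{proof}

We let $\mu(\alpha)$ be the multiplicity of $\alpha\in\mathcal A$ for the family
$D(\alpha)+k$ on $\mathcal H_1$. By Rouch\'e's theorem it does not depend on
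$k\notin i\Lambda$, and it is three times the multiplicity in one sector. By
\cite[Theorem 3]{BHZ}, there is $\alpha_*\in\mathcal A\cap(0.583,0.589)$ which is
simple in each sector and has minimal modulus in $\mathcal A$. Thus
\begin{equation}\label{eq:alphastar}
\mu(\pm\alpha_*)=3,\qquad\mathcal A\cap\{|\alpha|<\alpha_*\}=\emptyset .
\end{equation}

\subsection{Protected states}
We arrange the protected states of \cite{TKV,BEWZ} into a matrix. For
$\alpha\notin\mathcal A$, let the $\ell$-th column of $g_0(\alpha,z)$ be the image
of $\mathbf e_\ell$ under the Riesz projection of $D(\alpha)$ at $0$. By Lemma
\ref{l:res} and ellipticity, $g_0$ is smooth in $z$ and holomorphic in $\alpha$.
Its columns lie in $\ker D(\alpha)$, and $g_0(0,z)=1$.

The projection commutes with $f(z)\mapsto f(\omega z)$ and, for real $\alpha$,
with $\mathscr J$. On the first two layers it also commutes with
$(f_1,f_2)(z)\mapsto(-f_2,f_1)(-z)$. Indeed, each of these maps conjugates
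$D(\alpha)$ to a unimodular multiple of itself. Consequently
\begin{equation}\label{eq:g0}
\begin{gathered}
g_0(\omega z)=g_0(z),\qquad
\Sigma\,\overline{g_0(\bar z)}\,\Sigma=g_0(z)\quad(\alpha\in\RR),\\
g_0(-z)^Tg_0(z)=\diag(v,v,1),\qquad v:=\det g_0 .
\end{gathered}
\end{equation}
Since $\mathbf V$ is traceless, $\partial_{\bar z}v=0$. So $v=v(\alpha)$ does not
depend on $z$, and $v(0)=1$. We set
\[
\Omega:=\{\alpha\in\CC\setminus\mathcal A:v(\alpha)\neq0\}.
\]
This set is open and has countable complement, hence it is connected.

\section{Normal form at a resonant ratio}\label{s:normal}

In this section $r_0=q/p$ satisfies Assumption \ref{a:res}, and we write $Q=|q|$
and $\sigma=\sgn q$. We consider matrix functions
$f(z,w)=\sum_{x,y\in\Lambda}f_{x,y}\,e_x(z)e_y(w)$ and call $(x,y)$ a \emph{mode}.

\begin{prop}\label{p:normal}
There are a holomorphic function $c$ on $\Omega$, real on $\Omega\cap\RR$, and a
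smooth invertible matrix function $g_\beta(z,w)$, holomorphic for $\beta$ near
$\Omega\times\{0\}$, such that for real $r$
\begin{multline*}
g_\beta(z,rz)^{-1}\,\mathcal D(\beta,r)\,g_\beta(z,rz)\\
=2D_{\bar z}+c(\beta_1)\beta_1^{m_1}\beta_2^{m_2}\,
\mathbf V\big(\sigma(q-pr)z\big)+\mathscr E(\beta,r,z).
\end{multline*}
The matrix $\mathscr E$ is holomorphic in $\beta$. Locally uniformly in
$\beta_1\in\Omega$, for small $\beta_2$,
\[
\sup_z|\mathscr E|\le C|\beta_2|
\big(|\beta_1|^{m_1}|\beta_2|^{m_2}+|\beta_2|^m+|q-pr|\big).
\]
\end{prop}

We devote the rest of the section to the proof.

\subsection{Averaging}
Put
\[
L=2D_{\bar z}+2r_0D_{\bar w},\qquad
V=\beta_1\mathbf V(z)+\beta_2\big(U(w)E_{23}+U(-w)E_{32}\big).
\]
The operator $L$ multiplies the mode $(x,y)$ by $i(x+r_0y)$. This vanishes exactly
on the \emph{resonant} modes
\[
(x,y)=(Q\kappa,-\sigma p\kappa),\qquad\kappa\in\Lambda,
\]
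and has modulus at least $1/p$ on all others. Let $\mathscr P$ be the projection
onto the resonant modes.

With $g_0=g_0(\beta_1,z)$ we have $g_0^{-1}(L+V)g_0=L+\beta_2B$, where
\[
B=g_0^{-1}\big(U(w)E_{23}+U(-w)E_{32}\big)g_0 .
\]
Set $\gamma_0=1$ and define recursively, for $j\ge1$,
\begin{equation}\label{eq:rec}
F_j=-B\gamma_{j-1}+\sum_{0<l<j}\gamma_lA_{j-l},\qquad
A_j=-\mathscr PF_j,\qquad\gamma_j=L^{-1}(1-\mathscr P)F_j .
\end{equation}
These functions are smooth in $(z,w)$ and holomorphic in $\beta_1\in\Omega$. The
formal series $\mathbf g=g_0\sum_{j\ge0}\beta_2^j\gamma_j$ and
$A=\sum_{j\ge1}\beta_2^jA_j$ satisfy
\begin{equation}\label{eq:formal}
L\mathbf g+V\mathbf g=\mathbf gA .
\end{equation}
By \eqref{eq:g0} and induction, $\gamma_j$ is invariant under
$(z,w)\mapsto(\omega z,\omega w)$, and
\begin{equation}\label{eq:rot}
A_j(\omega z,\omega w)=\omega A_j(z,w).
\end{equation}
In particular, $A_j$ has no constant term.

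\subsection{The leading term}\label{ss:walks}
A \emph{walk} is a finite sequence of steps between adjacent layers, each labelled
by a cube root of unity $u$. The steps $2\to1$ and $1\to2$ have displacements
$(u,0)$ and $(-u,0)$. The steps $3\to2$ and $2\to3$ have displacements $(0,u)$ and
$(0,-u)$. A walk has \emph{bidegree} $(d_1,d_2)$ if it has $d_1$ steps of the
first kind and $d_2$ steps of the second kind.

Expand in $\beta_1$ at $0$. Then $V$, $\mathbf g$ and $A$ have the following
property:
\begin{itemize}
\item[(W)] every mode in the $(\ell,\ell')$ entry of the coefficient of
$\beta_1^{d_1}\beta_2^{d_2}$ is the total displacement of a walk of bidegree
$(d_1,d_2)$ from $\ell'$ to $\ell$.
\end{itemize}
Indeed, (W) holds for $V$ by definition. It is preserved by sums, products,
Fourier multipliers, and inversion of series with constant term $1$. It therefore
holds for $g_0$, by the Neumann series for the resolvent, and then for the terms
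in \eqref{eq:rec}.

\begin{lemm}\label{l:lead}
We have $A_j=0$ for $j<m_2$, and every $A_j$ vanishes to order at least $m_1$ at
$\beta_1=0$. Moreover,
\[
A_{m_2}=c(\beta_1)\,\beta_1^{m_1}\,\mathbf V(Qz-\sigma pw),
\]
where $c$ is holomorphic on $\Omega$ and real on $\Omega\cap\RR$.
\end{lemm}
\begin{proof}
Put $\|x\|=\max_u|\re(x\bar u)|$. The six units of $\Lambda$ have norm $1$. Every
other non-zero element has modulus at least $\sqrt3$, and hence norm at least
$3/2$.

In a walk, the steps of each kind alternate in sign, and
$\re(u'\bar u)\in\{1,-\frac12\}$ for cube roots $u,u'$. So the displacement of a
walk of bidegree $(d_1,d_2)$ satisfies
\[
\|x\|\le\tfrac34d_1+\tfrac14,\qquad\|y\|\le\tfrac34d_2+\tfrac14 .
\]
For a resonant mode with $\kappa\neq0$ this gives $d_1\ge m_1$ and $d_2\ge m_2$.
If $\kappa$ is not a unit, it gives $d_2\ge2p>m_2$. Since $\Omega$ is connected,
the first assertions follow, and $A_{m_2}$ contains only the modes with
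$\kappa=\pm u$.

For these modes, $x\equiv\pm1$ and $y\equiv0$ modulo $\lambda$. A walk from
$\ell'$ to $\ell$ has $x\equiv\delta_{\ell1}-\delta_{\ell'1}$ and
$y\equiv\delta_{\ell'3}-\delta_{\ell3}$. Hence $\kappa=u$ occurs only in the entry
$(1,2)$, and $\kappa=-u$ only in the entry $(2,1)$. By \eqref{eq:rot},
\[
A_{m_2}=c_{12}\,U(Qz-\sigma pw)E_{12}+c_{21}\,U(-Qz+\sigma pw)E_{21}
\]
for holomorphic functions $c_{12},c_{21}$ of $\beta_1$.

Let $f^\sharp(z,w)=f(-z,-w)^T$. Then $V^\sharp=V$ and $(Lf)^\sharp=-Lf^\sharp$. By
\eqref{eq:formal}, the series $\mathbf G=\mathbf g^\sharp\mathbf g$ satisfies
$L\mathbf G=\mathbf GA-A^\sharp\mathbf G$. We apply $\mathscr P$ to the coefficient
of $\beta_2^{m_2}$ and use \eqref{eq:g0}. This gives $vA_{m_2}=vA_{m_2}^\sharp$,
that is, $c_{12}=c_{21}$.

Finally, let $\beta_1$ be real. The map
$f\mapsto\Sigma\overline{f(\bar z,\bar w)}\Sigma$ is multiplicative, commutes with
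$\mathscr P$, anticommutes with $L$, and sends $B$ to $-B$. By \eqref{eq:rec} it
fixes each $\gamma_j$ and sends $A_j$ to $-A_j$. Since
$\overline{U(\bar z)}=U(z)$, it follows that $c_{12}$ is real.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:normal}]
Take $g_\beta=g_0\sum_{j\le m}\beta_2^j\gamma_j$, which is invertible for small
$\beta_2$. By \eqref{eq:formal} and Lemma \ref{l:lead},
\[
g_\beta^{-1}(L+V)g_\beta=L+c(\beta_1)\beta_1^{m_1}\beta_2^{m_2}
\mathbf V(Qz-\sigma pw)+O(\beta_1^{m_1}\beta_2^{m_2+1})+O(\beta_2^{m+1}).
\]
Under restriction to $w=rz$, the operator $L+2(r-r_0)D_{\bar w}$ becomes
$2D_{\bar z}$. This produces the further error
$2(r-r_0)g_\beta^{-1}(D_{\bar w}g_\beta)$. It is $O(|q-pr||\beta_2|)$, because
$g_0$ does not depend on $w$.
\end{proof}

\section{Non-vanishing of the effective coupling}\label{s:adic}

In this section we express $c(0)$ through a finite linear system and evaluate it
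modulo $\lambda$. We write $Q=3N_1+1$ and $p=3N_2$, so that $m_1=4N_1+1$ and
$m_2=4N_2$.

\subsection{Reduction to extremal walks}
Let $\Psi$ be the second column of $\mathbf g$. By \eqref{eq:formal} and Lemma
\ref{l:lead},
\begin{equation}\label{eq:column}
(L+V)\Psi=c(0)\beta_1^{m_1}\beta_2^{m_2}U(Qz-\sigma pw)\,\mathbf e_1
\quad\bmod(\beta_1^{m_1+1},\beta_2^{m_2+1}).
\end{equation}
Among the walks of a given bidegree that start in layer $2$, we call
\emph{extremal} those which maximise $\re x-\sigma\re y$. In such a walk the steps
$2\to1$ have label $1$, and the steps $1\to2$ have label $\omega^{\pm1}$. The same
rule holds for layer $3$ if $\sigma=1$, and the opposite rule holds if
$\sigma=-1$. By (W), the extremal modes of $V\Psi$ depend only on the extremal
modes of $\Psi$.

Two consecutive extremal steps from layer $2$ back to layer $2$ contribute one of
the monomials
\begin{align*}
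X_1&=\omega^2(i\beta_1)^2e_\lambda(z),&
X_2&=\omega(i\beta_1)^2e_{\bar\lambda}(z),\\
Y_1&=\omega^2(i\beta_2)^2e_{-\sigma\lambda}(w),&
Y_2&=\omega(i\beta_2)^2e_{-\sigma\bar\lambda}(w).
\end{align*}
The extremal part of $\Psi$ therefore has the form
$\big(i\beta_1e_1(z)\varphi,\ \psi,\ (i\beta_2)^\sigma e_{-1}(w)\chi\big)^T$, where
$\varphi,\psi,\chi$ are power series in $X_1,X_2,Y_1,Y_2$ and $\psi(0)=1$. Put
\begin{gather*}
S=X_1+X_2,\qquad T=Y_1+Y_2,\qquad Z=(X_1X_2)^{N_1}(Y_1Y_2)^{N_2},\\
\vartheta=\lambda X_1\partial_{X_1}+\bar\lambda X_2\partial_{X_2},\qquad
\vartheta_Y=\lambda Y_1\partial_{Y_1}+\bar\lambda Y_2\partial_{Y_2},\qquad
\theta=\vartheta-|r_0|\vartheta_Y .
\end{gather*}
The operator $L/i$ acts on these series as $\theta$. The extremal part of
\eqref{eq:column} reads
\begin{equation}\label{eq:system}
\begin{aligned}
(\theta+1)\varphi&=\psi-c(0)Z,\\
\theta\psi&=S\varphi+T^{(1+\sigma)/2}\chi,\\
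(\theta-r_0)\chi&=T^{(1-\sigma)/2}\psi,
\end{aligned}
\end{equation}
where from now on we keep only the monomials that divide $Z$. When $\sigma=1$, the
coefficient of $(Y_1Y_2)^{N_2}$ in $\chi$ lies beyond the range of
\eqref{eq:column}. It does not enter the first two equations, and we define it by
the third.

\begin{rem}
For $r_0=1/3$ we have $Z=Y_1Y_2$, and \eqref{eq:system} gives
\[
c(0)=27\Big(\frac1{\lambda(\lambda+1)}+\frac1{\bar\lambda(\bar\lambda+1)}\Big)
=\frac{54}7 .
\]
So Theorem \ref{t:limit} yields, for $t=1$, real magic parameters with
$s^5\sim\frac7{54}\alpha_*|1-3r|$.
\end{rem}

\subsection{The bilayer system modulo $\lambda$}
Let $\mathcal O$ be the localisation of $\Lambda$ at the prime $\lambda$. Put
$X_1=\lambda\xi_1$ and $X_2=\bar\lambda\xi_2$. Let $\mathscr R$ be the ring of
divided power series
\[
f=\sum_{n_1,n_2\ge0}[f]_{n_1,n_2}\frac{\xi_1^{n_1}\xi_2^{n_2}}{n_1!\,n_2!},
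\qquad[f]_{n_1,n_2}\in\mathcal O .
\]
It is stable under $\partial_j=\partial_{\xi_j}$, and $S\in\lambda\mathscr R$. The
operator $\vartheta$ acts diagonally with eigenvalues
$n_1\lambda+n_2\bar\lambda\in\lambda\mathcal O$. So $\vartheta\pm1$ are invertible
on $\mathscr R$.

Induction on the degree gives a unique matrix $W$ of power series in $X_1,X_2$
with
\begin{equation}\label{eq:W}
(\vartheta+\mathsf N)W-W\mathsf N=\begin{pmatrix}0&S\\1&0\end{pmatrix}W,\qquad
W(0)=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\mathsf N=\diag(0,1).
\end{equation}
In components, $\vartheta W_{11}=SW_{21}$, $(\vartheta+1)W_{21}=W_{11}$,
$(\vartheta-1)W_{12}=SW_{22}$ and $\vartheta W_{22}=W_{12}$. These equations imply
$\vartheta\det W=0$, so $\det W=1$.

\begin{lemm}\label{l:W}
The entries of $W$ and $W^{-1}$ lie in $\mathscr R$. If $3\mid N$, then
\[
[W_{11}]_{N,N}\equiv[W_{22}]_{N,N}\equiv[W_{11}^2]_{N,N}\equiv1\pmod\lambda .
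\]
\end{lemm}
\begin{proof}
The quotient $\rho=W_{21}/W_{11}$ satisfies $(\vartheta+1)\rho=1-S\rho^2$. Hence
$\rho\in\mathcal O[[X_1,X_2]]$ and $\rho(0)=1$. The series $\phi=\log W_{11}$
satisfies $\vartheta\phi=S\rho$. For $d=n_1+n_2\ge1$ we have
\[
|n_1\lambda+n_2\bar\lambda|^2=3(n_1^2+n_1n_2+n_2^2)\le3d^2<3^{d+1},
\]
so $n_1\lambda+n_2\bar\lambda$ divides $\lambda^d$ in $\mathcal O$. It follows
that
\[
\phi=\xi_1+\xi_2+\dots\in\mathcal O[[\xi_1,\xi_2]].
\]
For $l\in\ZZ$, all derivatives of $W_{11}^l=e^{l\phi}$ at $0$ thus lie in
$\mathcal O$. So $W_{11}^l\in\mathscr R$, and $W_{21}=\rho W_{11}\in\mathscr R$.

From $\det W=1$ we get $W_{22}=W_{11}^{-1}+\rho W_{12}$. Therefore
$(\vartheta-1)W_{12}=SW_{11}^{-1}+S\rho W_{12}$, and induction on the degree gives
$W_{12}\in\lambda\mathscr R$. Consequently $W_{22}\in W_{11}^{-1}+\lambda\mathscr R$.

It remains to evaluate $[e^{l\phi}]_{N,N}$ for $l=1,-1,2$. We have
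\[
\partial_j^3e^{l\phi}=\big(l^3(\partial_j\phi)^3
+3l^2\partial_j\phi\,\partial_j^2\phi+l\,\partial_j^3\phi\big)e^{l\phi}.
\]
Here $\partial_j^3\phi\in3\mathscr R$. Also
$(\partial_j\phi)^3\in1+3\mathscr R$, since cubing is additive modulo $3$ and
$\xi_1^3,\xi_2^3\in3\mathscr R$. Thus
$\partial_j^3e^{l\phi}\equiv l\,e^{l\phi}$ modulo $3\mathscr R$. Iterating gives
$[e^{l\phi}]_{N,N}\equiv l^{2N/3}\equiv1\pmod3$.
\end{proof}

\subsection{Proof of Theorem \ref{t:adic}}
We first remove the third layer. Let $\widehat W$ be $W$ with $X_j$ replaced by
$Y_j/r_0^2$. Put $G=\widehat W$ if $\sigma=1$. If $\sigma=-1$, let $G$ be
$\widehat W$ with both its rows and its columns interchanged. We substitute
\[
\begin{pmatrix}\psi\\-|r_0|^\sigma\chi\end{pmatrix}
=G\begin{pmatrix}\psi'\\\chi'\end{pmatrix}.
\]
With $\hat\chi=-|r_0|^\sigma\chi$ and
$\mathsf L=\vartheta_Y+\mathsf N-
\left(\begin{smallmatrix}0&T/r_0^2\\1&0\end{smallmatrix}\right)$,
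the last two equations of \eqref{eq:system} are
\begin{align*}
(\vartheta-|r_0|\mathsf L)(\psi,\hat\chi)^T&=(S\varphi,0)^T&&\text{if }\sigma=1,\\
(\vartheta+|r_0|-|r_0|\mathsf L)(\hat\chi,\psi)^T&=(0,S\varphi)^T
&&\text{if }\sigma=-1 .
\end{align*}
By \eqref{eq:W}, $\mathsf L\widehat W=\widehat W(\vartheta_Y+\mathsf N)$ as
operators. So in both cases \eqref{eq:system} becomes
\begin{equation}\label{eq:system2}
\begin{aligned}
(\theta+1)\varphi&=G_{11}\psi'+G_{12}\chi'-c(0)Z,\\
\theta\psi'&=(G^{-1})_{11}S\varphi,\\
(\theta-r_0)\chi'&=(G^{-1})_{21}S\varphi .
\end{aligned}
\end{equation}
The matrix $G(0)$ is triangular with unit diagonal, so
\begin{equation}\label{eq:tri}
G_{12}(0)\,(G^{-1})_{21}(0)=0 .
\end{equation}
The third equation gives $\chi'(0)=0$, and hence $\psi'(0)=1$.

Put $Y_1=r_0^2\lambda\eta_1$ and $Y_2=r_0^2\bar\lambda\eta_2$. We expand every
series as
\[
f=\sum_{\mathbf j}f_{\mathbf j}\frac{\eta_1^{j_1}\eta_2^{j_2}}{j_1!\,j_2!},
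\qquad0\le j_1,j_2\le N_2,
\]
and call the series $f_{\mathbf j}$ in $\xi_1,\xi_2$ a \emph{block}. By Lemma
\ref{l:W}, the blocks of $G$ and $G^{-1}$ are constants in $\mathcal O$. Products
of series introduce only binomial coefficients. On the block $\mathbf j$,
\[
\theta=\vartheta-Qy_{\mathbf j}/p,\qquad y_{\mathbf j}=j_1\lambda+j_2\bar\lambda .
\]
Since $Qy_{\mathbf j}+q$ is a unit of $\mathcal O$, the eigenvalues of
$(\theta-r_0)^{-1}$ lie in $p\mathcal O$ on every block. Let
$\mathbf t=(N_2,N_2)$. We treat the blocks in increasing order.

\smallskip\noindent\emph{The block $\mathbf j=0$.}
By \eqref{eq:tri} we have $G_{12}(0)\chi'_0=0$. Hence $\psi'_0=W_{11}$,
$\varphi_0=W_{21}$ and $\chi'_0\in\lambda\mathscr R$.

\smallskip\noindent\emph{The blocks $\mathbf j\neq0,\mathbf t$.}
Here $0<|y_{\mathbf j}|<p$. Since $p$ is a power of $3$, this implies
$y_{\mathbf j}/p\notin\mathcal O$. So the eigenvalues of $\theta^{-1}$ and
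$(\theta+1)^{-1}$ lie in $\lambda\mathcal O$. Induction on $\mathbf j$ and on the
degree in $\xi$ shows, by \eqref{eq:system2}, that
$\varphi_{\mathbf j},\psi'_{\mathbf j},\chi'_{\mathbf j}\in\lambda\mathscr R$.

\smallskip\noindent\emph{The block $\mathbf j=\mathbf t$.}
Now $y_{\mathbf t}=p$ and $\theta=\vartheta-Q$. Let
\[
\tilde c:=3^{N_1+N_2}(N_1!\,N_2!)^2r_0^{4N_2}c(0).
\]
The first two equations of \eqref{eq:system2} take the form
\begin{align*}
(\vartheta-Q+1)\varphi_{\mathbf t}-\psi'_{\mathbf t}
&=f_1-\tilde c\,\frac{(\xi_1\xi_2)^{N_1}}{(N_1!)^2},\\
(\vartheta-Q)\psi'_{\mathbf t}-S\varphi_{\mathbf t}&=f_2 .
\end{align*}
The term $f_2$ is $S$ times a combination of lower blocks, so
$f_2\in\lambda\mathscr R$. The term $f_1$ consists of lower blocks and of
$G_{12}(0)\chi'_{\mathbf t}$. By \eqref{eq:tri}, the latter also involves only
lower blocks, and it lies in $\lambda\mathscr R$. Modulo $\lambda\mathscr R$, only
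the contribution of $\psi'_0$ survives. Since $3\mid N_2$, Lemma \ref{l:W} gives
\[
f_1\equiv(G_{11})_{\mathbf t}\,W_{11}\equiv W_{11}\pmod{\lambda\mathscr R}.
\]
Using the equations for $W_{11}$ and $W_{21}$, and $Q-1=3N_1$, we obtain
\[
(\vartheta-3N_1)\big(W_{11}\varphi_{\mathbf t}-W_{21}\psi'_{\mathbf t}\big)
=W_{11}f_1-W_{21}f_2-\tilde c\,\frac{(\xi_1\xi_2)^{N_1}}{(N_1!)^2}.
\]
The operator $\vartheta-3N_1$ annihilates $(\xi_1\xi_2)^{N_1}$. Comparing the
coefficients of this monomial shows that $\tilde c\in\mathcal O$ and
\[
\tilde c\equiv[W_{11}^2]_{N_1,N_1}\equiv1\pmod\lambda,
\]
by Lemma \ref{l:W} and $3\mid N_1$. As $\tilde c$ is real, it is rational, and the
congruence holds modulo $3$.\qed

\section{Stability of bilayer magic parameters}\label{s:stab}

After rescaling, the error in Proposition \ref{p:normal} is small, but its period
is $n$ times that of the bilayer potential. The relevant resolvent then has norm
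of order $n$. Since $n$ is arbitrary, norm perturbation theory does not apply. We
use a one-sided bound on a determinant instead, together with the maximum
principle.

\begin{prop}\label{p:stab}
Let $a\neq0$, $M\ge1$ and $\varrho>0$, and let $n_j\ge1$ be any integers. Let
$R_j(\tau)$ be bounded operators on $\mathcal H_{n_j}$, holomorphic for
$|\tau|<\varrho$, with
\[
R_j(0)=0,\qquad\varepsilon_j:=\sup_\tau\|R_j(\tau)\|\to0 .
\]
Let $\nu_j$ count, with multiplicity, the points $|\tau|<\varrho$ at which
\[
P_j(\tau):=D(a\tau^M)+k_j+R_j(\tau),\qquad k_j=\pm\tfrac i{2n_j},
\]
is not invertible. Let $\nu=\sum_{a\tau^M\in\mathcal A}\mu(a\tau^M)\delta_\tau$.
Then $n_j^{-2}\nu_j\to\nu$ when tested against $C_c(\{|\tau|<\varrho\})$.

If $n_j=1$ for all $j$, then $\nu_j$ and $\nu$ eventually agree on any closed disc
in $\{|\tau|<\varrho\}$ whose boundary avoids $\supp\nu$.
\end{prop}
\begin{proof}
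Put $P_j^0=P_j-R_j$. Let $\Pi$ be the projection onto the frequencies
$|\kappa|\le K$, and let $\Pi'=1-\Pi$. We fix $K$, independently of $j$, so large
that $\Pi'P_j\Pi'$ and $\Pi'P_j^0\Pi'$ have inverses of norm at most one. Consider
the Schur complement
\[
E_j=\Pi P_j\Pi-\Pi P_j\Pi'(\Pi'P_j\Pi')^{-1}\Pi'P_j\Pi ,
\]
and define $E_j^0$ in the same way from $P_j^0$. These are holomorphic matrices,
and $\nu_j$ counts the zeros of $\det E_j$. Moreover,
\[
\|E_j-E_j^0\|\le C\varepsilon_j,\qquad E_j(0)=E_j^0(0),\qquad
(E_j^0)^{-1}=\Pi(P_j^0)^{-1}\Pi .
\]

The space $\mathcal H_{n_j}$ is the sum of the $n_j^2$ subspaces
$e_\kappa\mathcal H_1$, $\kappa\in n_j^{-1}\Lambda/\Lambda$. On each of them,
$P_j^0$ acts as $D(a\tau^M)+k_j+i\kappa$, and $\Pi$ has bounded rank. Since
$k_j+i\kappa\notin i\Lambda$, the zeros of $\det E_j^0$ are counted by $n_j^2\nu$.

Let $\mathcal U=\{|\tau|<\varrho\}\setminus\supp\nu$. This is a connected open set
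containing $0$. By Lemma \ref{l:res}, locally uniformly on $\mathcal U$, the trace
norm satisfies
\[
\|(E_j^0)^{-1}\|_1\le C\sum_{\kappa\in n_j^{-1}\Lambda/\Lambda}
\frac1{\dist(k_j+i\kappa,i\Lambda)}
\le C\sum_{x\in\Lambda,\ |x+\frac12|\le n_j}\frac{n_j}{|x+\frac12|}\le Cn_j^2 .
\]
We now use $|\det(1+F)|\le e^{\|F\|_1}$ with $F=(E_j^0)^{-1}(E_j-E_j^0)$. The
functions
\[
\Phi_j:=n_j^{-2}\log\big|\det E_j/\det E_j^0\big|
\]
are subharmonic on $\mathcal U$. They satisfy $\Phi_j\le C\varepsilon_j$ locally
uniformly on $\mathcal U$, and $\Phi_j(0)=0$.

By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho},
every subsequence has a further subsequence that converges in
$L^1_{\rm loc}(\mathcal U)$ to a subharmonic function $\Phi\le0$, with
$\Phi(0)\ge\limsup\Phi_j(0)=0$. The maximum principle gives $\Phi\equiv0$. Hence
$\Phi_j\to0$ in $L^1_{\rm loc}(\mathcal U)$.

Let $f\in C_c^\infty(\{|\tau|<\varrho\})$ be constant near each point of
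$\supp\nu$. Then $\Delta f$ has compact support in $\mathcal U$, and
\[
\int f\,d(n_j^{-2}\nu_j-\nu)=\frac1{2\pi}\int\Phi_j\,\Delta f\longrightarrow0 .
\]
Such $f$ include cut-off functions equal to one on any given compact set, so the
positive measures $n_j^{-2}\nu_j$ are locally bounded. They also approximate every
continuous function of compact support uniformly. This proves the convergence.

If $n_j=1$, the matrices have fixed size, and $E_j^0$ depends only on the sign of
$k_j$. So $\det E_j-\det E_j^0\to0$ uniformly, and Rouch\'e's theorem gives the
last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
For both families, Proposition \ref{p:normal} shows that
$\mathcal D(\beta(s),r)+\frac i{2b}$ is holomorphically conjugate on
$\mathcal H_b$, for small $s$, to
\[
2D_{\bar z}+\tfrac i{2b}+as^M\mathbf V(\pm hz)+O\big(|s|^{M+1}+h|s|\big),
\qquad\pm h=\sigma(q-pr).
\]
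The error is a multiplication operator that is holomorphic in $s$. We take
$\pm hz$ as the new variable, which maps $\mathcal H_b$ onto $\mathcal H_n$. We
then put $s=h^{1/M}\tau$ and divide by $\pm h$. For $|\tau|<\varrho$ the result is
\[
D(\pm a\tau^M)\pm\tfrac i{2n}+R(\tau),\qquad\|R(\tau)\|\le C_\varrho h^{1/M}|\tau| .
\]
Conjugation by $\Sigma$ removes the sign in front of $a$. In view of
\eqref{eq:char}, Proposition \ref{p:stab} gives \eqref{eq:limit} and the equality
of masses for $n=1$. Then \eqref{eq:first} follows from \eqref{eq:alphastar}.

Suppose that $t$, respectively $\beta_1$, is real. Then $a$ is real, and
$\tau_*=(\alpha_*/|a|)^{1/M}$ satisfies $a\tau_*^M=\pm\alpha_*$. For $n=1$, any
small disc centred at $\tau_*$ eventually contains exactly three rescaled magic
parameters, counted with multiplicity. By \eqref{eq:mirror} they are symmetric
about the real axis, so one of them is real.
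\end{proof}

\section{Discontinuity of magic parameters}\label{s:disc}

Let $\mathcal G$ be the set of ratios $q/3^K$ with $K\ge2$ and $|q|\equiv1\bmod9$.
It is dense in $\RR$, and $c(0)\neq0$ on $\mathcal G$ by Theorem \ref{t:adic}. For
$r_0=q/p\in\mathcal G$ and each $b>0$ with $qb\equiv1\bmod p$, the ratio
\begin{equation}\label{eq:farey}
r(b):=\frac{(qb-1)/p}b
\end{equation}
has denominator $b$, with $h=1/b$ and $n=1$. It tends to $r_0$ as $b\to\infty$.

\begin{proof}[Proof of Theorem \ref{t:main}]
For part (1), choose $r_0\in\mathcal G$ within $1/j$ of $r$. In family (a) we have
$a\neq0$. By Theorem \ref{t:limit}, for large $b$ the set $\mathcal B_t(r(b))$
contains an element of modulus less than $1/j$. It can be taken positive if $t$ is
real.

For part (2), suppose first that $\beta_2=0$, and choose $r_0$ as before. Since
$c(0)\neq0$ and $\Omega$ is connected, $c(\beta_1')\beta_1'^{\,m_1}\neq0$ for all
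$\beta_1'$ outside a countable set. Choose such a $\beta_1'$ within $1/j$ of
$\beta_1$, real if $\beta_1$ is real. Applied to family (b), Theorem \ref{t:limit}
gives $(\beta_1',s)\in\mathcal B(r(b))$ with $|s|<1/j$ for large $b$. Here $s$ can
be taken real if $\beta_1'$ is real.

To treat $\beta_1=0$, reverse the order of the layers and take $-rz$ as the new
variable. This turns $\mathcal D(\beta,r)$ into
$-r\,\mathcal D(-(\beta_2,\beta_1)/r,1/r)$. Hence $\beta\in\mathcal B(r)$ if and
only if $-(\beta_2,\beta_1)/r\in\mathcal B(1/r)$, and the previous case applies.

For rational $r$, the sets $\mathcal B(r)$ and $\mathcal B_t(r)$ are closed and do
not contain $0$. So upper semicontinuity fails at $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dense}]
For part (1), choose $r_0\in\mathcal G\cap I$ with $\pi/m<\delta/2$. Let $\tau$ be
any of the $2m$ solutions of $a\tau^m=\pm\alpha_*$. By Theorem \ref{t:limit}, the
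set $\mathcal B_t(r(b))$ contains a point $b^{-1/m}(\tau+o(1))$. The arguments of
these $\tau$ are spaced by $\pi/m$. The integers $b$ in \eqref{eq:farey} form an
arithmetic progression, so the ratios of consecutive moduli tend to one. This
proves the claim for complex $s$. For real $s$ and $t$, we use the positive magic
parameters of Theorem \ref{t:limit} and the symmetry
$\mathcal B_t(r)=-\mathcal B_t(r)$, which follows by conjugating with $\Sigma$.

For part (2), let $N\ge1$. By \eqref{eq:limit}, each $r_0\in\mathcal G$ has a
punctured neighbourhood in which every rational $r$ satisfies
$\dist(0,\mathcal B_t(r))<1/N$. The union of these neighbourhoods is open and
dense. The intersection of the unions over all $N$ is the required set.
\end{proof}

\end{document}
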